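\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm, enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dd}{\,\mathrm{d}}

\title{Anticommutation and the Death of Thermal Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Above a temperature that does not depend on the number of qubits, the Gibbs state of a local Hamiltonian is a mixture of product states. Bakshi, Liu, Moitra, and Tang, who discovered this, showed that the product states can be taken to be stabilizer states. Putterman, Zlokapa, and Cotler determined the order of the threshold and left its constant open. Kiani found the constant for Hamiltonians constrained only by how much their terms overlap. For $k$-local Pauli Hamiltonians with total strength $s$ at each qubit, his results locate the inverse temperature of the transition within a factor of four, between $1/(2eks)$ and about $2/(eks)$.

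We first determine the exact separability threshold when the commuting and the anticommuting interactions of a term are bounded separately. If their strengths are at most $C$ and $A$, the threshold is $\max_{y} y e^{-(A+2C)y}/\cosh(Ay)$. Kiani's constant is the case $A=0$.

We then turn to $k$-local Hamiltonians. We show that the Gibbs state is a mixture of stabilizer product states whenever $\beta ks \le W(1/e) = 0.2784\ldots$, where $W$ is Lambert's function, and that no larger constant works for large $k$. For commuting Hamiltonians the optimal constant is $1/e$, and beyond it there are entangled Gibbs states. For noncommuting Hamiltonians and arbitrary product states we do not determine the constant, but confine it to the interval $[W(1/e),1/e]$.
\end{abstract}

\newpage

\section{Introduction}

Heating a quantum system weakens its correlations but, in general, does not remove them at any finite temperature. Entanglement behaves differently. The maximally mixed state lies in the interior of the set of separable states, so every finite system becomes exactly unentangled once it is hot enough. This argument gives a temperature that grows with the size of the system. For systems with local interactions a constant temperature suffices, and the question becomes what the constant is.

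To fix notation, a \emph{Pauli Hamiltonian} on $n$ qubits is a finite sum
\[
H=\sum_{a\in V}J_aP_a \enspace,
\]
where each $J_a$ is a nonzero real number and each \emph{term} $P_a$ is a tensor product of the letters $I,X,Y,Z$. It is \emph{$k$-local} if each term acts on at most $k$ qubits. It has \emph{strength at most $s$} if, at every qubit, the values $|J_a|$ of the terms acting on that qubit sum to at most $s$. Its Gibbs state is $\rho_\beta=e^{-\beta H}/\tr e^{-\beta H}$. A state is \emph{separable} if it is a mixture of tensor products of single-qubit states, and \emph{entangled} otherwise. We call it \emph{stabilizer-separable} if the single-qubit states can all be taken to be eigenstates of $X$, $Y$, or $Z$.

\paragraph{The Death of Entanglement.}
Bakshi, Liu, Moitra, and Tang~\cite{BLMT} proved that if $H$ is $k$-local, $|J_a|\le1$, and each term overlaps at most $\Delta$ others, then $\rho_\beta$ is stabilizer-separable for $\beta\le1/(100k\Delta)$. Putterman, Zlokapa, and Cotler~\cite{PZC} removed the factor $k$ and extended the result to long-range interactions of bounded strength. They showed that the order $1/\Delta$ cannot be improved and left open the question of the optimal constant~\cite[Section~1.4]{PZC}.

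\paragraph{Kiani's Threshold.}
Kiani~\cite{Kiani} answered this question for the parameter $\Delta$, by reducing separability to Shearer's positivity condition~\cite{Shearer,SS} for an independent set polynomial. In weighted form, his result is as follows. If the terms that overlap any given term, itself included, have total weight at most $\Lambda$, then $\rho_\beta$ is stabilizer-separable for $\beta\Lambda\le1/(2e)$, and $1/(2e)$ is optimal. The extremal Hamiltonians are trees of \emph{commuting} terms, whose entanglement is detected by a partial transpose, as in Kay~\cite{Kay}.

\paragraph{Locality and Strength.}
Since $\Lambda\le ks$, Kiani obtains the sufficient condition $\beta ks\le1/(2e)$ for $k$-local Hamiltonians of strength $s$. In these parameters, though, his trees become entangled only at $\beta ks\approx2/e$. Part of the reason for the gap is that two commuting terms must share at least two qubits in order to disagree at all, while two anticommuting terms need only one. To find the right constant one therefore has to know exactly what an anticommuting interaction costs.

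\subsection{Our Contribution}

Our first result gives this cost. We bound the anticommuting and the commuting interactions of each term by separate parameters, and determine the exact separability threshold as a function of the two. The key step is to grow $e^{-\beta H}$ symmetrically, from the inside out. In this expansion a new term contributes only if it anticommutes with an \emph{even} number of the terms that precede it. Following this parity constraint through Shearer's condition replaces an exponential by a hyperbolic cosine, and a witness on trees shows that nothing further can be gained.\medskip

Our second result concerns $k$-local Hamiltonians of strength $s$. We raise the constant in the sufficient condition on $\beta ks$ from $1/(2e)=0.1839\ldots$ to $W(1/e)=0.2784\ldots$, and show that this is the optimal constant for stabilizer-separability, the conclusion reached in \cite{BLMT,PZC,Kiani}. For commuting Hamiltonians we show that the optimal constant is $1/e=0.3678\ldots$, for both notions of separability. Thus, in contrast to the setting of~\cite{Kiani}, the commuting Hamiltonians are not the extremal ones for stabilizer-separability. One case is only narrowed, not settled: we discuss it in Section~\ref{sec:constants}.

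\section{Statement of Results}

Two Pauli strings \emph{clash} at a qubit if they carry different letters there, neither of which is $I$. They \emph{clash} if they do so at some qubit. They anticommute iff the number of qubits at which they clash is odd.

\subsection{The Threshold in Terms of Two Strengths}

\begin{definition}
For a term $a$, let $A_a$ be the sum of $|J_b|$ over the terms $b$ that anticommute with $a$. Let $C_a$ be the sum of $|J_b|$ over the terms $b$ that clash with $a$ but commute with it. For $A,C\ge0$, not both zero, let
\[
\beta_*(A,C)=\max_{y\ge0}\ \frac{y}{\cosh(Ay)\,e^{(A+2C)y}}\enspace.
\]
\end{definition}

\begin{theorem}\label{thm:two}
Let $A,C\ge0$, not both zero.
\begin{enumerate}[label=(\roman*)]
\item If $A_a\le A$ and $C_a\le C$ for every term $a$, and $\beta\le\beta_*(A,C)$, then $\rho_\beta$ is stabilizer-separable.
\item If $\beta>\beta_*(A,C)$, then there is a Pauli Hamiltonian with $A_a\le A$ and $C_a\le C$ for every term $a$, for which $\rho_\beta$ is entangled.
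\end{enumerate}
\end{theorem}

At the two extremes we have
\[
\beta_*(0,C)=\frac1{2eC}\qquad\text{and}\qquad
\beta_*(A,0)=\frac1A\max_{u\ge0}\frac{u}{1+e^u}=\frac{W(1/e)}{A}\enspace,
\]
where $W(1/e)$ is the positive solution of $we^w=1/e$. The second maximum is attained at $u=1+W(1/e)$.

\subsection{Local Hamiltonians}

\begin{theorem}\label{thm:local}
\mbox{}
\begin{enumerate}[label=(\roman*)]
\item If $H$ is $k$-local of strength at most $s$ and $\beta ks\le W(1/e)$, then $\rho_\beta$ is stabilizer-separable.
\item Let $\zeta>W(1/e)$. For all sufficiently large $k$ and all $s>0$, there is a $k$-local $H$ of strength at most $s$ whose Gibbs state at $\beta=\zeta/(ks)$ is not stabilizer-separable.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:commuting}
\mbox{}
\begin{enumerate}[label=(\roman*)]
\item If $H$ is $k$-local of strength at most $s$, its terms commute, and $\beta ks\le1/e$, then $\rho_\beta$ is stabilizer-separable.
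\item If $k\ge5$ and $2\lfloor(k-3)/2\rfloor\beta s>1/e$, then there is a $k$-local $H$ of strength at most $s$, with commuting terms, for which $\rho_\beta$ is entangled.
\end{enumerate}
\end{theorem}

\subsection{A General Criterion}

The three sufficient conditions above are instances of a single one.

\begin{theorem}\label{thm:criterion}
Let $h,p:[0,\infty)\to[1,\infty)$, with $h$ continuously differentiable. Assume that for every term $a$ and every $y\ge0$,
\begin{equation}\label{eq:hyp}
\cosh(A_ay)\,e^{(A_a+2C_a)y}\le h(y)\enspace,\qquad
e^{2(A_a+C_a)y}\le p(y)\enspace,\qquad
A_a\,p(y)+2C_a\,h(y)\le h'(y)\enspace.
\end{equation}
If $\beta\le y_0/h(y_0)$ for some $y_0>0$, then $\rho_\beta$ is stabilizer-separable.
\end{theorem}

\begin{proof}[Proof of part (i) of Theorems~\ref{thm:two}, \ref{thm:local}, and~\ref{thm:commuting}]
For Theorem~\ref{thm:two}, take $h(y)=\cosh(Ay)e^{(A+2C)y}$ and $p(y)=e^{2(A+C)y}$. Then $h'=Ap+2Ch$, so \eqref{eq:hyp} holds.

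Now let $H$ be $k$-local of strength at most $s$. A term counted in $C_a$ shares at least two qubits with $a$, so $A_a+2C_a\le ks$. For Theorem~\ref{thm:local}, take $p(y)=e^{2ksy}$ and $h=(1+p)/2$. Then $h\le p$ and $h'=ksp$, so \eqref{eq:hyp} holds, and $\max_y y/h(y)=W(1/e)/(ks)$. For Theorem~\ref{thm:commuting}, apply Theorem~\ref{thm:two}(i) with $A=0$ and $C=ks/2$.
\end{proof}

The choice $h(y)=p(y)=e^{2\Lambda y}$ recovers Kiani's condition $\beta\Lambda\le1/(2e)$.

\section{Proof of Theorem~\ref{thm:criterion}}

We expand $e^{-\beta H}$ over clusters and add and subtract the identity on each cluster, so that separability follows from the positivity of a hard-core partition function at negative activity. This reduction is Kiani's~\cite{Kiani}. Our clusters are different from his, and the new step is the count in Lemma~\ref{lem:count}.

\subsection{Clusters}

Assume $\beta>0$, and write $z_a=|J_a|$ and $S_a=-\sgn(J_a)P_a$. An \emph{event} is a pair $(a,t)\in V\times[0,\beta]$, and we call $a$ its term. Let $\nu$ be the measure on finite sets of events given by
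\[
\int F\dd\nu=\sum_{j\ge0}\ \sum_{a_1,\dots,a_j}z_{a_1}\cdots z_{a_j}
\int_{0<t_1<\dots<t_j<\beta}F\big(\{(a_1,t_1),\dots,(a_j,t_j)\}\big)\dd t_1\cdots\mathrm{d}t_j\enspace.
\]
Its total mass is finite. We will use its product property: integrating over a set of events together with a splitting of it into two parts is the same as integrating over two sets independently.

Let $\mathcal{L}_a(M)=(S_aM+MS_a)/2$. If $M$ is a Pauli string up to sign, then $\mathcal{L}_a(M)$ is $S_aM$ when $S_a$ and $M$ commute, and is $0$ otherwise. For a set $\omega$ of events with terms $a_1,\dots,a_j$ in order of time, let $Q(\omega)=\mathcal{L}_{a_j}\cdots\mathcal{L}_{a_1}(I)$. Thus $Q(\omega)$ is either $0$ or a Pauli string up to sign. The operator $M_t=e^{-tH}$ solves $M_t'=\sum_az_a\mathcal{L}_a(M_t)$ with $M_0=I$, and iterating this equation gives
\begin{equation}\label{eq:dyson}
e^{-\beta H}=\int Q(\omega)\dd\nu(\omega)\enspace.
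\end{equation}

Two events are \emph{adjacent} if their terms clash. Two sets of events are adjacent, written $\gamma\sim\gamma'$, if some event of one is adjacent to some event of the other. Terms in different connected components of $\omega$ commute, so $Q(\omega)$ is the product of the values of $Q$ on the components. A \emph{cluster} is a nonempty connected set of events $\gamma$ with $Q(\gamma)\ne0$. For a measurable set $\mathcal{U}$ of clusters, let
\[
\Xi(\mathcal{U})=\sum_{j\ge0}\frac{(-1)^j}{j!}\int_{\mathcal{U}^j}
\mathbf{1}[\gamma_1,\dots,\gamma_j\text{ are pairwise non-adjacent}]\dd\nu^j\enspace.
\]

\begin{lemma}\label{lem:shift}
If $\Xi(\mathcal{U})\ge0$ for every $\mathcal{U}$, then $\rho_\beta$ is stabilizer-separable.
\end{lemma}

\begin{proof}
In \eqref{eq:dyson}, split $\omega$ into its components, write $Q(\gamma)=(I+Q(\gamma))-I$ for each, and expand. All series converge absolutely, as $\nu$ is finite. We get
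\[
e^{-\beta H}=\sum_{j\ge0}\frac1{j!}\int
\Xi\big(\{\gamma:\gamma\not\sim\gamma_i\text{ for all }i\}\big)\prod_{i=1}^j\big(I+Q(\gamma_i)\big)\dd\nu^j\enspace,
\]
where the integral is over pairwise non-adjacent clusters $\gamma_1,\dots,\gamma_j$. If two of these clusters have terms acting on the same qubit, then all their terms acting on that qubit carry the same letter there. Hence the strings $Q(\gamma_i)$ are all diagonal in one product basis of Pauli eigenstates, and $\prod_i(I+Q(\gamma_i))$ is a nonnegative diagonal matrix in that basis.
\end{proof}

To verify the hypothesis we use the criterion of Koteck\'y and Preiss~\cite{KP}. The following is Ueltschi's version for measure spaces, specialized to a hard-core interaction and a real measure.

\begin{lemma}[{\cite[Theorem~1]{Ueltschi}}]\label{lem:KP}
Let $\varphi\ge0$ be a measurable function on clusters such that $\int e^{\varphi}\dd\nu<\infty$ and $\int_{\gamma'\sim\gamma}e^{\varphi(\gamma')}\dd\nu(\gamma')\le\varphi(\gamma)$ for every $\gamma$. Then every $\Xi(\mathcal{U})$ is the exponential of an absolutely convergent real series and, in particular, is positive.
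\end{lemma}

\subsection{Trees of Clusters}

\begin{definition}
A \emph{stack} $\sigma$ consists of a nonempty finite set of events, a partition of this set into clusters, and a rooted tree on these clusters in which neighbors are adjacent. We write $|\sigma|$ for the number of events. The measure $\mathrm{d}\sigma$ on stacks is $\nu$ on the set of events times the counting measure on the partition and the tree.
\end{definition}

Let $\varphi(\gamma)$ be the measure of the stacks whose root is adjacent to $\gamma$. A stack with root $\gamma$ consists of $\gamma$ and a finite set of stacks whose roots are adjacent to $\gamma$. By the product property, the root of a stack therefore has density $e^{\varphi}$ with respect to $\nu$. So $\varphi$ satisfies the hypotheses of Lemma~\ref{lem:KP}, the second with equality, provided that the set of all stacks has finite measure. This is what remains to be shown.

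Let $c=y_0/\beta$ and $\lambda(t)=c/h(ct)$, so that
\begin{equation}\label{eq:lambda}
\lambda(\beta)\ge1\qquad\text{and}\qquad\lambda'(t)=-\lambda(t)^2\,h'(ct)\enspace.
\end{equation}
Let $N_a(\sigma)$ be the number of events with term $a$ in the root of $\sigma$. Let $\Sigma_r(t)$ be the set of stacks with at most $r$ events, all at times before $t$, and define
\[
F_{a,r}(t)=\int_{\Sigma_r(t)}N_a(\sigma)\,\lambda(t)^{|\sigma|}\dd\sigma\enspace.
\]

\begin{lemma}\label{lem:count}
$F_{a,r}(t)\le z_a\,ct$ for all $a\in V$, $r\ge0$, and $t\in[0,\beta]$.
\end{lemma}

Since $\lambda(\beta)\ge1$, the lemma bounds the measure of all stacks by $y_0\sum_az_a$. Together with Lemmas~\ref{lem:shift} and~\ref{lem:KP}, this proves Theorem~\ref{thm:criterion}.

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Fix $t$, and write $y=ct$ and $\lambda=\lambda(t)$. By the \emph{weight} of a set of stacks we mean the integral of $\lambda^{|\sigma|}$ over it. We think of $N_a(\sigma)$ as the number of ways to \emph{mark} an event with term $a$ in the root. By \eqref{eq:lambda},
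\begin{equation}\label{eq:deriv}
F_{a,r}'(t)=-\lambda h'(y)\,G+D\enspace,\qquad\text{where}\quad
G=\int_{\Sigma_r(t)}|\sigma|\,N_a(\sigma)\,\lambda^{|\sigma|}\dd\sigma\enspace,
\end{equation}
and $D$ is the weight, per unit time, of the marked stacks with at most $r$ events whose latest event occurs at time $t$. We will show that $D\le z_a\lambda h(y)+\lambda h'(y)G$. As $\lambda h(y)=c$ and $F_{a,r}(0)=0$, this suffices.\medskip

\noindent\emph{Odd and even clusters.}
A cluster adjacent to an event with term $b$ is \emph{odd} or \emph{even} for $b$ according to the parity of the number of its events whose terms anticommute with $b$. Observe that:
\begin{itemize}
\item[($*$)] An odd cluster contains an event that anticommutes with $b$. An even cluster contains either two such events, or an event that clashes with $b$ and commutes with it.
\end{itemize}
Let $O_b$ and $E_b$ be the weights of the stacks in $\Sigma_{r-1}(t)$ whose root is, respectively, odd and even for $b$. By ($*$) and the inductive hypothesis, $O_b\le A_by$ and $O_b+2E_b\le(A_b+2C_b)y$. So, by \eqref{eq:hyp},
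\begin{equation}\label{eq:OE}
\cosh(O_b)\,e^{O_b+2E_b}\le h(y)\qquad\text{and}\qquad e^{2O_b+2E_b}\le p(y)\enspace.
\end{equation}

\noindent\emph{Removing the latest event.}
Consider a marked stack with latest event $\epsilon=(b,t)$, and let $\gamma$ be the cluster containing $\epsilon$. The components $\gamma_1,\dots,\gamma_j$ of $\gamma\setminus\{\epsilon\}$ are adjacent to $\epsilon$, and $Q(\gamma)=\mathcal{L}_b(\prod_iQ(\gamma_i))\ne0$. Hence each $\gamma_i$ is a cluster, and \emph{an even number of them are odd for $b$}.

In the tree of the stack, replace the vertex $\gamma$ by a star with center $\epsilon$ and leaves $\gamma_1,\dots,\gamma_j$, and call the edges of this star \emph{inner}. Each former neighbor of $\gamma$ is adjacent to some $\gamma_i$ or to $\epsilon$. In the former case, join it to the adjacent $\gamma_i$ that contains the earliest event. Otherwise, join it to $\epsilon$ and call the edge \emph{outer}. Root the new tree at the vertex containing the mark. Contracting the inner edges recovers the marked stack, so this operation is injective.

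Deleting $\epsilon$ now breaks the tree into stacks in $\Sigma_{r-1}(t)$. If the mark is not $\epsilon$, one of them contains the mark, and we call it the \emph{main} stack. The others are \emph{pendant}. The root of each pendant stack is adjacent to $\epsilon$ and is joined to it by an inner or an outer edge. By the product property, the possible sets of outer pendant stacks have total weight at most $e^{O_b+E_b}$. The possible sets of inner pendant stacks have total weight at most $\cosh(O_b)e^{E_b}$ if an even number of their roots are odd, and at most $\sinh(O_b)e^{E_b}$ if an odd number are.\medskip

\noindent\emph{The mark is $\epsilon$.}
In this case $b=a$ and all the stacks are pendant. By \eqref{eq:OE}, the contribution to $D$ is at most
\[
z_a\lambda\cosh(O_a)\,e^{O_a+2E_a}\le z_a\lambda h(y)\enspace.
\]

\noindent\emph{The mark is not $\epsilon$.}
Fix the marked main stack $\sigma$, the term $b$, and the cluster $\delta$ of $\sigma$ that is joined to $\epsilon$. The number of odd roots among the inner pendant stacks must be odd if $\delta$ is odd and its edge to $\epsilon$ is inner. It must be even in the other three cases. Summing over the two types of this edge and using \eqref{eq:OE}, the pendant stacks have total weight at most
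\begin{align*}
(\cosh O_b+\sinh O_b)\,e^{O_b+2E_b}&\le p(y)&&\text{if $\delta$ is odd for $b$,}\\
2\cosh(O_b)\,e^{O_b+2E_b}&\le2\min\{h(y),p(y)\}&&\text{if $\delta$ is even for $b$.}
\end{align*}
Charge $p(y)$ to each event of $\delta$ that anticommutes with $b$, and $2h(y)$ to each event of $\delta$ that clashes with $b$ and commutes with it. By ($*$), the charges cover the weight in both cases. Now multiply by $z_b\lambda$ and sum over $b$ and $\delta$. An event of $\sigma$ with term $a'$ is charged at most $\lambda\big(A_{a'}p(y)+2C_{a'}h(y)\big)$ in total, which is at most $\lambda h'(y)$ by \eqref{eq:hyp}. Integrating over the marked main stack, the contribution to $D$ is at most $\lambda h'(y)G$.
\end{proof}

\begin{remark}
The meaning of ``clash'' enters the proof in only two ways: terms that do not clash commute, and the product in Lemma~\ref{lem:shift} lies in the desired cone. If we let ``clash'' mean ``anticommute,'' the same proof shows that $\rho_\beta$ is a mixture of stabilizer states, not necessarily product ones, whenever $\beta\max_aA_a\le W(1/e)$.
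\end{remark}

\section{A Witness on Forests}

Part (ii) of Theorems~\ref{thm:two} and~\ref{thm:local} will follow from one linear functional, which is nonnegative on the relevant product states and negative on the Gibbs state.

\begin{definition}\label{def:forest}
Let the terms of $H=-J\sum_aP_a$, where $J>0$, be the vertices of a rooted forest whose leaves all have the same depth. Let the roots form one \emph{family}, and let the children of each term be partitioned into families. We call $H$ a \emph{forest Hamiltonian of multiplicity $m\ge1$} if the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item Each term acts on a \emph{private} qubit, on which no other term acts.
\item Each non-root family has at least $m$ \emph{link} qubits. On these, the parent acts as $X$, every member acts as $Z$, and no other term acts.
\item Any two members of a family clash at $m$ or more qubits on which only members of that family act.
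\item Each qubit that is not a link qubit is acted on only by members of a single family.
\end{enumerate}
A non-root family is \emph{odd} or \emph{even} according to the parity of its number of link qubits. Thus, its members anticommute with their parent iff it is odd.
\end{definition}

Leaves have height $0$. Let $\theta_\ell=(-1)^{\ell+1}$, and for a term $a$ of height $\ell$ write $\theta_a=\theta_\ell$. Fix a total order of the terms in which parents precede their children. For $B\subseteq V$, let $P_B$ be the product of the terms of $B$ in this order. By (F1), $\tr(P_BP_{B'})=0$ for $B\ne B'$.

A set $B$ is \emph{sparse} if it has at most one member in each family. An \emph{atom} is a nonempty sparse set that is connected in the forest. The components of a sparse set are atoms with disjoint supports. For an atom $B$, let $B^\circ$ be the set of its members that lie in an odd family and have their parent in $B$, and define
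\begin{equation}\label{eq:w}
w(B)=-\frac12\left(\prod_{a\in B^\circ}\theta_a+\prod_{a\in B^\circ}(-\theta_a)\right)\enspace.
\end{equation}
The atom contains exactly $|B^\circ|$ anticommuting pairs. If this number is odd, then $w(B)=0$. If it is even, then $w(B)=\pm1$ and $P_B$ is a Pauli string up to sign. Extend $w$ to sparse sets multiplicatively over their components, and let
\[
f(M)=\sum_{B\text{ sparse}}w(B)\tr(P_BM)\enspace.
\]

\subsection{Product States}

The next two lemmas rest on the familiar fact that a product state cannot be strongly correlated with two strings that clash; see T\'oth and G\"uhne~\cite{TG}.

\begin{lemma}\label{lem:clash}
Let $B\ne B'$ be atoms. If a term of $B$ and a term of $B'$ act on a common qubit, then $P_B$ and $P_{B'}$ clash at $m$ or more qubits.
\end{lemma}

\begin{proof}
Suppose first that $B$ and $B'$ contain different members of some family. On the qubits given by (F3), the strings $P_B$ and $P_{B'}$ carry the letters of these two members, and we are done.

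Otherwise, $B\cup B'$ is sparse. By (F2) and (F4) it is also connected. Hence there is an edge $\{a,b\}$ inside $B\cup B'$, with $a$ the parent of $b$, on which $B$ and $B'$ have different nonempty traces. Indeed, if $B$ and $B'$ are disjoint, take an edge between them, and if not, take an edge from $B\cap B'$ to the symmetric difference. On the link qubits of the family of $b$, the three possible traces $\{a\}$, $\{b\}$, $\{a,b\}$ give the three letters $X$, $Z$, $Y$.
\end{proof}

\begin{lemma}\label{lem:witness}
$f(\rho)\ge0$ if $\rho$ is stabilizer-separable, and $f(\rho)\ge-2^{|V|-m/2}$ if $\rho$ is separable.
\end{lemma}

\begin{proof}
By linearity, we may assume that $\rho$ is a product state. Write $\langle B\rangle=\tr(P_B\rho)$, which is multiplicative over the components of a sparse set. Two coordinates of a Bloch vector have product at most $1/2$ in absolute value. So, if $P_B$ and $P_{B'}$ clash at $m$ qubits, then $|\langle B\rangle\langle B'\rangle|\le2^{-m}$.

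Let $\mathcal{B}$ be the set of atoms with $w(B)\ne0$ and $|\langle B\rangle|>2^{-m/2}$. By Lemma~\ref{lem:clash}, terms from different atoms of $\mathcal{B}$ act on disjoint sets of qubits. Hence the union of any of these atoms is sparse and has them as its components. Such unions contribute to $f(\rho)$ a total of
\[
\prod_{B\in\mathcal{B}}\big(1+w(B)\langle B\rangle\big)\ge0\enspace.
\]
Every other sparse set contributes at most $2^{-m/2}$ in absolute value. If $\rho$ is a product of Pauli eigenstates, then $|\langle B\rangle|\in\{0,1\}$, and the other sparse sets contribute nothing.
\end{proof}

\subsection{Gibbs States}

For $\alpha,\eta\ge0$, define functions on $[0,1]$ by $v_0=1$ and
\begin{equation}\label{eq:v}
v_{\ell+1}(\tau)=\exp\left(2\eta I_\ell+2\alpha\int_0^{1-\tau}v_\ell(t)\dd t\right)\enspace,
\qquad\text{where}\quad I_\ell=\int_0^1v_\ell(t)\dd t\enspace.
\end{equation}
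Call $(\alpha,\eta)$ \emph{supercritical} if $x<\cosh(\alpha x)e^{(\alpha+2\eta)x}$ for every $x\ge0$. Substituting $x=y/\beta$ shows that $(\beta A,\beta C)$ is supercritical iff $\beta>\beta_*(A,C)$.

\begin{lemma}\label{lem:diverge}
If $(\alpha,\eta)$ is supercritical, then $\int_0^1\sqrt{v_\ell}\to\infty$.
\end{lemma}

\begin{proof}
Each $v_\ell$ is non-increasing, and $v_\ell\le v_{\ell+1}$ by induction. Hence $v_{\ell+1}(\tau)\ge e^{(\alpha+2\eta)I_\ell}$ for $\tau\le1/2$. Since $\alpha+\eta>0$, it suffices to show that $I_\ell\to\infty$.

If not, the $v_\ell$ increase to a bounded fixed point $v$ of \eqref{eq:v}, which is then continuous. Let $x=\int_0^1v$. If $\alpha=0$, then $x=e^{2\eta x}$, contrary to supercriticality. If $\alpha>0$, let $\kappa=\alpha e^{2\eta x}$, let $\phi(\tau)=\alpha\int_0^\tau v$, and let $\psi(\tau)=\phi(1-\tau)$. Then $\phi'=\kappa e^{2\psi}$ and $\psi'=-\kappa e^{2\phi}$. It follows that $e^{2\phi}+e^{2\psi}$ is constant, equal to its value $1+e^{2\alpha x}$ at $\tau=0$. Thus $(\phi-\psi)'=\kappa(1+e^{2\alpha x})$. Integrating over $[0,1]$ gives $2\alpha x=\kappa(1+e^{2\alpha x})$, that is, $x=\cosh(\alpha x)e^{(\alpha+2\eta)x}$. This again contradicts supercriticality.
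\end{proof}

\begin{lemma}\label{lem:negative}
Let $(\alpha,\eta)$ be supercritical and let $\mu>0$. There is an $L$ with the following property. Consider a sequence of forest Hamiltonians with roots of height $L$, and of inverse temperatures, along which $z=\beta J\to0$ and:
\begin{enumerate}[label=(\alph*)]
\item All non-root families have a common size $d$, and $dz\to0$.
\item Each term of height $1,\dots,L-1$ has $(\alpha+o(1))/z$ children in odd families and $(\eta+o(1))/z$ children in even families. For each root the same holds with $\alpha/2$ and $\eta/2$. The error terms are uniform over the terms.
\item There are $(\mu+o(1))/z$ roots.
\end{enumerate}
Then $f(e^{-\beta H})<0$ for all but finitely many members of the sequence.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:diverge}, we can fix $L\ge1$ such that $\mu\int_0^1\sqrt{v_L}>1$. Constants below may depend on $L,\alpha,\eta,\mu$.

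Expand $e^{-\beta H}=\exp(z\sum_aP_a)$ as a time-ordered series. Each term $a$ is inserted at a finite set of times $T_a\subset[0,1]$, with measure $z^{|T_a|}$ times Lebesgue measure, and the inserted terms are multiplied with time increasing from left to right. Reordering this product gives $\pm P_B$, where $B=\{a:|T_a|\text{ is odd}\}$. The sign is the product, over anticommuting pairs with $a$ preceding $b$, of
\[
\chi(T_a,T_b)=\prod_{t\in T_a}\prod_{t'\in T_b}\sgn(t'-t)\enspace.
\]
So $2^{-n}f(e^{-\beta H})$ is the integral of this sign times $w(B)$, over the insertions for which $B$ is sparse.\medskip

\noindent\emph{Integrating over descendants.}
Fix a term $a$ and $T_a=T$. We integrate over the insertions of the strict descendants of $a$, keeping the signs of the pairs that lie in the subtree of $a$ and the factors \eqref{eq:w} of the atoms in that subtree. If $|T|$ is even, call the result $R_a^0(T)$. If $|T|$ is odd, then $a$ lies in an atom that may continue above it. In that case we define $R_a^+(T)$ and $R_a^-(T)$ by giving this atom, in place of \eqref{eq:w}, the product of $+\theta_b$, respectively $-\theta_b$, over its members $b$ strictly below $a$ that lie in odd families. Let $r_a^\bullet(T)=R_a^\bullet(T)/R_a^0(\emptyset)$.

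We claim that there are constants $K_\ell$ and bounded functions $g^\pm_\ell$ such that, for all $a$ of height $\ell<L$ and all sufficiently small $z$,
\begin{equation}\label{eq:claim}
R_a^0(\emptyset)>0\enspace,\qquad|r_a^\bullet(T)|\le K_\ell\ \text{ for all }T\enspace,\qquad
r_a^\pm(\{\tau\})=g_\ell^\pm(\tau)+o(1)\enspace,
\end{equation}
uniformly in $a$ and $\tau$. For leaves all the $R_a^\bullet$ equal $1$, so $g_0^\pm=1$.

Assume \eqref{eq:claim} at height $\ell$, and let $a$ have height $\ell+1$. By (F4), $R_a^\bullet(T)$ is a product of one factor for each family $\mathcal{F}$ of children of $a$. Divide this factor by $\prod_{b\in\mathcal{F}}R_b^0(\emptyset)>0$ and expand it according to the number of insertions of members of $\mathcal{F}$. No insertions contribute $1$. At most one member is inserted an odd number of times. Hence, with $u=K_\ell(\cosh z-1)$, the cases of two or more insertions contribute in absolute value at most
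\begin{equation}\label{eq:error}
(1+u)^d+dK_\ell\sinh(z)(1+u)^{d-1}-1-dK_\ell z=O(dz^2)\enspace,
\end{equation}
whatever the commutation relations within $\mathcal{F}$. A single insertion contributes $O(dz)$, uniformly in $T$. More precisely, up to an error $o(dz)$, it contributes
\[
\begin{cases}
\displaystyle-dz\int_0^1\frac{g_\ell^+(t)+g_\ell^-(t)}2\dd t&\text{to }R^0_a(\emptyset),\\[3mm]
\displaystyle dz\int_0^1g_\ell^\pm(t)\dd t&\text{to }R^\pm_a(\{\tau\})\text{, if $\mathcal{F}$ is even,}\\[3mm]
\displaystyle\pm\theta_\ell\,dz\int_0^1g_\ell^\pm(t)\sgn(t-\tau)\dd t&\text{to }R^\pm_a(\{\tau\})\text{, if $\mathcal{F}$ is odd.}
\end{cases}
\]
There are $O(1/(dz))$ families, and $dz\to0$. Multiplying their factors proves \eqref{eq:claim} at height $\ell+1$, with
\begin{equation}\label{eq:g}
\log g_{\ell+1}^\pm(\tau)=(\alpha+\eta)\int_0^1\frac{g_\ell^++g_\ell^-}2+\eta\int_0^1g_\ell^\pm
\pm\theta_\ell\,\alpha\int_0^1g_\ell^\pm(t)\sgn(t-\tau)\dd t\enspace.
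\end{equation}
For the roots, the same computation gives \eqref{eq:claim} with $\sqrt{g_L^\pm}$ in place of $g_L^\pm$.\medskip

\noindent\emph{Solving the recursion.}
Induction in \eqref{eq:g} gives $g_\ell^-(\tau)=g_\ell^+(1-\tau)$. Hence
\[
\log g_{\ell+1}^+(\tau)=2\eta\int_0^1g_\ell^++2\alpha\cdot
\begin{cases}\int_0^\tau g_\ell^+&\text{if $\ell$ is even,}\\[1mm]
\int_\tau^1g_\ell^+&\text{if $\ell$ is odd.}\end{cases}
\]
Comparing with \eqref{eq:v}, we see that $g_\ell^+=v_\ell$ for even $\ell$, and $g_\ell^-=v_\ell$ for odd $\ell$.

Finally, expand the family of roots in the same way. It has $d'=(\mu+o(1))/z$ members, so \eqref{eq:error}, with $d'$ in place of $d$, is $O(z)$. Therefore,
\[
\frac{2^{-n}f(e^{-\beta H})}{\prod_{a\text{ root}}R_a^0(\emptyset)}\ \longrightarrow\ 1-\mu\int_0^1\sqrt{v_L}<0\enspace.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:two}(ii)}

Let $\beta>\beta_*(A,C)$, so that $(\alpha,\eta)=(\beta A,\beta C)$ is supercritical. Let $D=A$ if $A>0$, and $D=C$ otherwise. Let $L$ be given by Lemma~\ref{lem:negative} for $\mu=\beta D/2$. For small $J>0$ and odd $m$, we build a forest Hamiltonian with roots of height $L$ as follows.
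\begin{itemize}
\item Every non-root family has one member. It has $m$ link qubits if it is odd, and $m+1$ if it is even.
\item Each term of height $1,\dots,L-1$ has $\max\{\lfloor A/J\rfloor-1,0\}$ children in odd families and $\max\{\lfloor C/J\rfloor-1,0\}$ in even families. Each root has half as many of each kind, rounded down.
\item There are $\lfloor D/(2J)\rfloor$ roots. Each pair of roots has its own set of qubits, on which one acts as $X$ and the other as $Z$. This set has size $m$ if $A>0$, and size $m+1$ otherwise.
\item Each term acts as $Z$ on a private qubit.
\end{itemize}
Every term satisfies $A_a\le A$ and $C_a\le C$. By Lemma~\ref{lem:negative}, $f(\rho_\beta)<0$ for $m=1$ and some small $J$, which we now fix. The value $f(\rho_\beta)$ is determined by $\beta J$, the forest, and the commutation relations among the terms, none of which depend on $m$. So $f(\rho_\beta)<-2^{|V|-m/2}$ for large $m$, and $\rho_\beta$ is entangled by Lemma~\ref{lem:witness}.\qed

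\section{Proof of Theorems~\ref{thm:local}(ii) and~\ref{thm:commuting}(ii)}

In both constructions many children share each link qubit, so that almost all the strength of that qubit is spent on terms that clash with the parent.

\begin{proof}[Proof of Theorem~\ref{thm:local}(ii)]
Since $\zeta>W(1/e)$, the pair $(\zeta,0)$ is supercritical. Let $L$ be given by Lemma~\ref{lem:negative} for $\mu=\zeta/8$. Let $J=s/(k+1)$ and $q=\lceil\log_2k\rceil$. To \emph{label} a set of at most $k$ terms, we give it $q$ new qubits and let its members act on them as distinct words in $\{X,Z\}^q$. We build a forest Hamiltonian of multiplicity $1$, with roots of height $L$, as follows.
\begin{itemize}
\item Every non-root family has $d=k$ members and one link qubit, and is labeled.
\item Each term of height $1,\dots,L-1$ has $k-q-2$ families of children. Each root has $\lfloor k/2\rfloor$.
\item The roots form $\lfloor k/4\rfloor$ groups of size $\lfloor k/2\rfloor$, and each group is labeled. Each pair of groups has its own qubit, on which one group acts as $X$ and the other as $Z$.
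\item Each term acts as $Z$ on a private qubit.
\end{itemize}
At most $k+1$ terms act on any qubit, so the strength is at most $s$. A non-root term acts on at most $1+1+q+(k-q-2)=k$ qubits. A root acts on at most $1+q+k/4+k/2$ qubits, which is at most $k$ for large $k$. For $\beta=\zeta/(ks)$ we have $z=\zeta/(k(k+1))$, so conditions (a)--(c) of Lemma~\ref{lem:negative} hold as $k\to\infty$. Thus $f(\rho_\beta)<0$ for all large $k$, and $\rho_\beta$ is not stabilizer-separable by Lemma~\ref{lem:witness}.
\end{proof}

The last proof uses the tree and the recursion of Kiani~\cite{Kiani} and Kay~\cite{Kay}. The only change is that children share their link qubits.

\begin{proof}[Proof of Theorem~\ref{thm:commuting}(ii)]
Let $b=\lfloor(k-3)/2\rfloor$. Consider a rooted tree of height $j$ in which each non-leaf has $\Delta=bd$ children, divided into $b$ families of size $d$. Each family has two qubits, on which the parent acts as $XX$ and every member as $ZZ$. Each term also acts as $Z$ on a private qubit. The terms commute, and $H=-J\sum_aP_a$ is $k$-local with strength at most $(d+1)J$. Let $t=\tanh(\beta J)$. Since $2b\beta s>1/e$, we can choose $d$ so that $2e\Delta t>1$ for all $J$ in some open interval with right endpoint $s/(d+1)$.

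The Gibbs state is a positive multiple of $\sum_{B}t^{|B|}P_B$. Transposing the first qubit of every family multiplies $P_B$ by $(-1)^{e(B)}$, where $e(B)$ is the number of tree edges inside $B$. Thanks to the private qubits, there is a vector on which every term equals $-1$. The corresponding eigenvalue of the partially transposed sum is
\[
\sum_B(-t)^{|B|}(-1)^{e(B)}=U_j+U_j'\enspace,
\]
where $U_j'$ collects the sets that contain the root and $U_j$ the rest. We have $U_0=1$, $U_0'=-t$, and
\[
U_{j+1}=(U_j+U_j')^\Delta\enspace,\qquad U_{j+1}'=-t\,(U_j-U_j')^\Delta\enspace.
\]
Let $x_j=-U_j'/U_j$. As long as $x_0,\dots,x_j<1$, we have $U_{j+1}>0$ and
\[
x_{j+1}=t\left(\frac{1+x_j}{1-x_j}\right)^\Delta\ge te^{2\Delta x_j}\ge(2e\Delta t)\,x_j\enspace.
\]
So there is a first $j$ with $x_j\ge1$. Each $x_j$ is a rational function of $t$ that vanishes at $0$, so for all but countably many $J$ no $x_j$ equals $1$. For such a $J$ the eigenvalue $U_j(1-x_j)$ is negative. Partial transposes of separable states are positive semidefinite~\cite{Peres}, so $\rho_\beta$ is entangled.
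\end{proof}

\section{The Constants for Local Hamiltonians}\label{sec:constants}

Table~\ref{tab:constants} lists the bounds, as $k\to\infty$, on the largest value of $\beta ks$ up to which all Gibbs states in a class have the stated property. The earlier upper bound comes from the trees of~\cite{Kiani}, which have $k=2\Delta$ and $s=2J$.

\begin{table}[ht]
\centering
\begin{tabular}{ll|cc|cc}
& & \multicolumn{2}{c|}{From \cite{Kiani}} & \multicolumn{2}{c}{This work}\\
Hamiltonians & Property & Lower & Upper & Lower & Upper\\
\hline
All & Stabilizer-separable & $1/(2e)$ & $2/e$ & $W(1/e)$ & $W(1/e)$\\
Commuting & Stabilizer-separable & $1/(2e)$ & $2/e$ & $1/e$ & $1/e$\\
Commuting & Separable & $1/(2e)$ & $2/e$ & $1/e$ & $1/e$\\
All & Separable & $1/(2e)$ & $2/e$ & $W(1/e)$ & $1/e$\\
\hline
\end{tabular}
\caption{Bounds on the threshold value of $\beta ks$. Numerically, $1/(2e)\approx0.184$, $W(1/e)\approx0.278$, $1/e\approx0.368$, and $2/e\approx0.736$.}
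\label{tab:constants}
\end{table}

The first three rows are now exact, and the last remains open. Our witness detects entanglement only when clashes are repeated on many qubits, which is free in Theorem~\ref{thm:two} but uses up the locality in Theorem~\ref{thm:local}. A clash at a single qubit can be accommodated more cheaply by states that lie between two Pauli axes. For example, $I+x\,X\otimes Z\otimes I+x\,Z\otimes I\otimes Z$ is separable for $|x|\le1/\sqrt2$, but stabilizer-separable only for $|x|\le1/2$. This suggests that the constant in the last row is $1/e$, which we have not proved. By Theorem~\ref{thm:local}(ii), any improvement of the lower bound in that row must use product states that are not stabilizer states.

\end{document}
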